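\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newcommand\zz{\mathbb{Z}_3}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{On the genus term in the density of $\zz$-flow-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph is $\zz$-flow-critical if it has no nowhere-zero $\zz$-flow but acquires one whenever an edge is contracted.
Dvo\v{r}\'ak and Mohar asked for the least $\alpha$ such that these graphs have at most $\frac52n+\alpha g+O(1)$ edges, where $n$ is the order and $g$ the Euler genus, and they showed that $1\le\alpha\le 5/2$.
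We prove that $\alpha\le 7/6$, and that the three-basis form of the additive basis conjecture over $\zz$ implies $\alpha=1$.
\end{abstract}

\section{Overview}

Many coloring theorems for embedded graphs come from comparing Euler's formula with a lower bound on the size of critical graphs. For 3-coloring, the sharp bound is due to Kostochka and Yancey~\cite{KY}: a 4-critical graph on $n$ vertices has at least $(5n-2)/3$ edges. In the plane, duality turns this into an upper bound on the size of minimal obstructions to nowhere-zero $\zz$-flows. We study how fast that upper bound grows with the genus.

Our graphs are loopless and may have parallel edges. A \emph{boundary} for a connected graph $G$ is a function $\beta:V(G)\to\zz$ whose values sum to zero. Fix an orientation of $G$. A \emph{nowhere-zero flow} in $(G,\beta)$ assigns non-zero elements of $\zz$ to the edges so that the net outflow at each vertex $v$ is $\beta(v)$. The pair $(G,\beta)$ is \emph{flow-critical} if it has no such flow, but has one after contracting any connected subgraph with at least two vertices (loops are discarded and boundary values are added up). We call $G$ \emph{$\zz$-flow-critical} if $(G,0)$ is flow-critical. We write $g(G)$ for the Euler genus of $G$.

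Li et al.~\cite{Li} noted that the Kostochka--Yancey bound limits planar $\zz$-flow-critical graphs on $n$ vertices to $(5n-8)/2$ edges. They also found $\zz$-flow-critical graphs with $3n-8$ edges, namely $K_{3,n-3}$ with one edge added inside the part of size three, and conjectured that this is the maximum for $n\ge7$. Jafari~\cite{Jafari} recently proved the upper bound $3n-7$ for $n\ge5$. Dvo\v{r}\'ak and Mohar extended the planar bound to all surfaces.

\begin{theorem}[Dvo\v{r}\'ak and Mohar~\cite{DM}]\label{thm-dm}
If $(G,\beta)$ is flow-critical, then $|E(G)|\le \frac52|V(G)|+\frac52g(G)-4$.
\end{theorem}

Infinitely many planar graphs attain this bound, so only the genus term can be lowered. Let $\alpha$ be the least constant such that all $\zz$-flow-critical graphs satisfy $|E(G)|\le\frac52|V(G)|+\alpha g(G)+O(1)$. Determining $\alpha$ is Problem~1.6 of~\cite{DM}. The examples of Li et al.\ have Euler genus $\lceil (n-5)/2\rceil$, and hence $1\le\alpha\le5/2$. We know of no later improvement of this range. In particular, none results from combining Theorem~\ref{thm-dm} with Jafari's bound, since both allow $3n-O(1)$ edges at genus $n/5$. Our main result gives $\alpha\le7/6$.

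\begin{theorem}\label{thm-main}
If $(G,\beta)$ is flow-critical, then
$$|E(G)|\le \frac52|V(G)|+\frac76g(G)-4.$$
\end{theorem}

This is stronger than Theorem~\ref{thm-dm} for every non-planar graph, and stronger than the bound $3n-7$ whenever $g(G)<\frac37(n-6)$.

The proof works for a class that is closed under taking subgraphs. A connected graph is \emph{$\zz$-connected} if it has a nowhere-zero flow for every boundary. A graph is \emph{$\zz$-reduced} if none of its subgraphs with at least two vertices is $\zz$-connected. Flow-critical graphs are $\zz$-reduced (Observation~\ref{obs-crit}), so Theorem~\ref{thm-main} is a special case of the next statement.

\begin{theorem}\label{thm-main2}
Every connected $\zz$-reduced graph $G$ with at least two vertices satisfies $|E(G)|\le \frac52|V(G)|+\frac76g(G)-4$.
\end{theorem}

We do not determine $\alpha$, but we reduce this task to a well-known question. A multiset of vectors is an \emph{additive basis} of a space if every vector of the space is the sum of some of its members. The following is the case $p=3$ of the strong form of the additive basis conjecture.

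\begin{conjecture}[see Alon et al.~\cite{ALM} and Jaeger et al.~\cite{JLPT}]\label{conj-three}
The multiset union of any three bases of $\zz^r$ is an additive basis.
\end{conjecture}

\begin{theorem}\label{thm-cond}
If Conjecture~\ref{conj-three} holds, then every connected $\zz$-reduced graph $G$ with at least two vertices satisfies $|E(G)|\le \frac52|V(G)|+g(G)-4$, and consequently $\alpha=1$.
\end{theorem}

Like~\cite{DM}, we use the potential method of Kostochka and Yancey. The difference is that we apply it to families of vectors over $\zz$. In that setting a triangle can be collapsed to a single vector at no cost to the neighboring faces, an operation that leaves the class of graphs. When no triangles remain, we reduce about half of the faces of length four and finish with Yu's theorem~\cite{Yu} that four bases form an additive basis.

Section~\ref{sec-prelim} sets up the language of vector families. Section~\ref{sec-short} strengthens the bound given by Yu's theorem in the presence of short circuits. Theorems~\ref{thm-main2} and~\ref{thm-cond} are proved in Section~\ref{sec-main}.

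\section{Preliminaries}\label{sec-prelim}

\subsection{Reduced families of vectors}

Except for cycle spaces of graphs, all vector spaces are finite-dimensional spaces over $\zz$. A \emph{family} is a finite indexed multiset of vectors. We write $A+x$ for the family $A$ with a new member $x$, and $\spn A$ and $\rk A$ for its span and rank. Let
$$\Sigma(A)=\Bigl\{\sum_{e\in A}\varepsilon_e e:\varepsilon_e\in\{1,-1\}\Bigr\}.$$
The family $A$ is \emph{full} if $\Sigma(A)=\spn A$, and \emph{reduced} if it has no non-empty full subfamily. Changing the signs of members affects neither property. A family has a property \emph{modulo} a subspace $K$ if its image in the quotient by $K$ has it. Fullness is preserved by passing to quotients.

\begin{observation}\label{obs-basic}
Let $M$ be a family in a space $U$.
\begin{itemize}
\item[\rm(a)] If $M$ is reduced, then no member is zero and no two members are parallel.
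\item[\rm(b)] If $A\subseteq M$ is full modulo $K$ and $B\subseteq M$ is full modulo $K+\spn A$, then $A\cup B$ is full modulo $K$.
\item[\rm(c)] Let $d\in U$, let $B$ be a maximal subfamily of $M$ that is full modulo $\spn d$, and let $K=\spn{B+d}$. Then $\Sigma(B)+\spn d=K$, and $M\setminus B$ is reduced modulo $K$.
\end{itemize}
\end{observation}
\begin{proof}
The families $\{0\}$ and $\{e,\pm e\}$ are full, which gives (a). In (b), the members of $A\cap B$ vanish modulo $K+\spn A$. We can therefore choose signs on $B\setminus A$ to reach a given vector modulo $K+\spn A$, and then choose signs on $A$ to reach it modulo $K$. Part (c) follows from the definitions and (b).
\end{proof}

A \emph{short circuit} is a subfamily $C$ of size three or four with $0\in\Sigma(C)$. All our reductions of families rest on the following identity.

\begin{observation}\label{obs-circuit}
Let $k\in\{3,4\}$ and $e_1+\dots+e_k=0$. For every $i<k$,
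$$\Sigma(\{e_1,\ldots,e_k\})\supseteq\{e_k,-e_k\}+\spn{e_i-e_k}.$$
\end{observation}
\begin{proof}
Let $x=e_i$ and $z=e_k$, and let $y$ be the sum of the other members, so that $x+y+z=0$. Then $z+\spn{x-z}=\{x,y,z\}$. These three vectors equal $-x+y+z$, $x-y+z$ and $x+y-z$, respectively. Reversing all signs gives their negatives.
\end{proof}

\subsection{Additive bases}

The subset sums of a spanning family $A$ are mapped onto $\Sigma(A)$ by an affine bijection of the space. Thus $A$ is an additive basis exactly when it is full.

\begin{theorem}[Yu~\cite{Yu}]\label{thm-yu}
The multiset union of any four bases of $\zz^r$ is an additive basis.
\end{theorem}

We also use the theorem of Edmonds~\cite{Edmonds} that a family can be partitioned into $k$ independent subfamilies if $|X|\le k\rk X$ for each of its subfamilies $X$. The additive constant in the next lemma is essential for us. We obtain it by a gluing in the spirit of the Haj\'os construction.

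\begin{lemma}\label{lemma-base}
Every non-empty reduced family $M$ satisfies $|M|\le4\rk M-3$. If Conjecture~\ref{conj-three} holds, then $|M|\le3\rk M-2$.
\end{lemma}
\begin{proof}
Let $k\in\{3,4\}$ be such that every union of $k$ bases is full. Suppose that $|M|\ge k(\rk M-1)+2$, and pass to a minimal non-empty subfamily with this property. Then $|X|\le k(\rk X-1)+2$ for every non-empty $X\subseteq M$, with equality for $X=M$.

Fix $e\in M$. Take the direct sum of $k-1$ copies of $\spn M$ and identify the copies of $e$, obtaining a space $U$. Let $N$ be the union of the copies $M_1,\ldots,M_{k-1}$ of $M$ in $U$, with $e$ taken only once. Then $\dim U=(k-1)(\rk M-1)+1$ and $|N|=k\dim U$.

For $X\subseteq N$, let $X_i=X\cap(M_i\setminus\{e\})$. If $e\notin\spn X$, then $\rk X=\sum_i\rk X_i$, and so $|X|\le k\rk X$. If $e\in\spn X$, then $\rk X=1+\sum_i(\rk(X_i+e)-1)$, and
$$|X|\le1+\sum_{i=1}^{k-1}\bigl(k(\rk(X_i+e)-1)+1\bigr)=k\rk X.$$
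By Edmonds' theorem, $N$ is a union of $k$ bases of $U$, and hence it is full.

Choose $\beta\in\spn M\setminus\Sigma(M)$, with copies $\beta_1,\ldots,\beta_{k-1}$. We can write $\sum_i\beta_i=\pm e+\sum_i\sigma_i$ with $\sigma_i\in\Sigma(M_i\setminus\{e\})$. Reducing modulo $\spn e$ shows that $\beta_i-\sigma_i\in\{0,e,-e\}$ for each $i$. As $\beta_i\notin\Sigma(M_i)$, all these differences are zero. Hence $e=0$, a contradiction.
\end{proof}

\subsection{Reduced graphs and genus}

We represent an edge $uv$ of a graph $G$ by the difference of the unit vectors of $u$ and $v$ in $\zz^{V(G)}$. A set of edges is full exactly when each component of the subgraph it forms is $\zz$-connected. Hence $G$ is $\zz$-reduced if and only if its family of edges is reduced.

\begin{observation}\label{obs-crit}
If $(G,\beta)$ is flow-critical, then $G$ is $\zz$-reduced and has at least two vertices.
\end{observation}
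\begin{proof}
The second claim is clear. Suppose that $S\subseteq G$ is $\zz$-connected and has at least two vertices. Take a nowhere-zero flow after contracting $S$, and give the value $1$ to the edges outside $S$ with both ends in $V(S)$. What remains to be supplied is a boundary for $S$, so the flow extends to $(G,\beta)$, a contradiction.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.11]{DM}}]\label{lemma-genus}
If $P\subseteq V(G)$ induces a connected subgraph, then $g(G)\ge g(G/P)+g(G[P])$.
\end{lemma}

\section{Short circuits in reduced families}\label{sec-short}

The \emph{incidence graph} of an indexed collection of sets is the bipartite graph that joins each set to its elements. The collection is \emph{acyclic} if this graph is a forest. Each short circuit in an acyclic collection improves Lemma~\ref{lemma-base} by one.

\begin{lemma}\label{lemma-forest}
Let $M$ be a reduced family in a non-zero space $U$, and let $\CC$ be an acyclic collection of short circuits of $M$. Then
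$$|M|+|\CC|\le4\dim U-3.$$
\end{lemma}
\begin{proof}
We use induction on $\dim U$. By Lemma~\ref{lemma-base}, we can assume that $\CC\ne\emptyset$. Since $\CC$ is acyclic, it contains a short circuit $C=\{e_1,\ldots,e_k\}$ such that $e_1,\ldots,e_{k-1}$ belong to no other member of $\CC$. Change signs so that $e_1+\dots+e_k=0$, and let $M'=M\setminus\{e_1,\ldots,e_{k-1}\}$.

For $i<k$, let $d_i=e_i-e_k\neq0$. Let $B_i$ be a maximal subfamily of $M'$ that is full modulo $\spn{d_i}$, let $K_i=\spn{B_i+d_i}$, and let $c_i$ be the number of members of $\CC$ contained in $B_i$. By Observation~\ref{obs-circuit}, $\Sigma(M)\supseteq\Sigma(M')+\spn{d_i}$, and the latter set contains a coset of $K_i$. Since $M$ is not full, $K_i\ne U$. Thus the induction hypothesis applies in both $K_i$ and $U/K_i$.

The family $M'\setminus B_i$ is reduced modulo $K_i$. If $C'\in\CC\setminus\{C\}$ is not contained in $B_i$, then $C'\setminus B_i$ is non-empty and has a signed sum equal to zero modulo $K_i$. By Observation~\ref{obs-basic}(a) it has at least three members, so it is a short circuit modulo $K_i$. These short circuits form an acyclic collection, and therefore
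$$\bigl(|M|-(k-1)-|B_i|\bigr)+\bigl(|\CC|-1-c_i\bigr)\le4(\dim U-\dim K_i)-3.$$
It remains to find $i$ such that
\begin{equation}\label{eq-need}
|B_i|+c_i\le4\dim K_i-k.
\end{equation}
For $k=3$, this is the induction hypothesis for $B_i$.

Suppose that $k=4$. Then (\ref{eq-need}) follows from the induction hypothesis if $B_i+x$ is reduced for some $x\in K_i$. If $e_4\in B_i$, we can take $x=e_i$. We may thus assume that for each $i\in\{1,2,3\}$, we have $e_4\notin B_i$ and $B_i+d_i$ is not reduced. Hence there are subfamilies $A_i\subseteq M\setminus C$ such that $A_i+d_i$ is full.

Now $e_3+d_2=e_2+d_3=-d_1$, so $A_2+e_3$ and $A_3+e_2$ are full modulo $\spn{d_1}$. Let $A=A_1\cup A_2\cup A_3$. Starting from $A_1+d_1$ and applying Observation~\ref{obs-basic}(b) twice, we see that $A+d_1+e_2+e_3$ is full. Its span contains $d_2$, and thus also $e_4$ and $e_1$. Since $\pm d_1\in\Sigma(\{e_1,e_4\})$, the subfamily $A\cup C$ of $M$ is full as well. This is a contradiction.
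\end{proof}

To find large acyclic collections, we adapt the standard greedy partition of a 3-degenerate graph into two induced forests. We write $z^+=\max(z,0)$.

\begin{lemma}\label{lemma-select}
Let $\QQ$ be a finite indexed collection of 4-element subsets of a finite set $M$, and let $q_e$ be the number of its members containing $e$. Suppose that $O\subseteq M$ meets every component of the incidence graph that contains a member of $\QQ$. Then $\QQ$ has an acyclic subcollection $\CC$ with
$$2|\CC|\ge|\QQ|-\sum_{e\in O}(q_e-1)^+-\sum_{e\in M\setminus O}(q_e-2)^+.$$
\end{lemma}
\begin{proof}
Let $h$ denote the distance from $O$ in the incidence graph. For each $e\in M$, list the members of $\QQ$ containing $e$ in non-decreasing order of $h$. Mark all but the first one if $e\in O$, and all but the first two otherwise. It suffices to split the members that are never marked into two acyclic classes. Note that each element lies in at most two of them.

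Consider an unmarked member $Q$ and an element $e\in Q$ with $h(e)=h(Q)-1$. If $e\in O$, then no other unmarked member contains $e$. If $e\notin O$, then the only other unmarked member that can contain $e$ is the first one in the list of $e$, whose distance is $h(Q)-2$.

Process the unmarked members in non-increasing order of $h$. When we reach $Q$, at most three of its elements occur in earlier members, each in just one. So in one of the two classes at most one element of $Q$ occurs, and adding $Q$ to that class keeps it acyclic.
\end{proof}

\section{The density of reduced graphs on surfaces}\label{sec-main}

We need a substitute for a drawing that survives our reductions. The \emph{cycle space} of a graph $H$ is the binary space of edge sets in which every vertex has even degree. As in Mac Lane's planarity criterion~\cite{MacLane}, we consider linearly independent subsets $\FF$ of this space such that each edge lies in at most two members. We call such a set a \emph{face system} and its members \emph{faces}.

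\begin{lemma}\label{lemma-split}
Let $\FF$ be a face system of $H$, and let $D\subseteq E(H)$ be such that contracting $D$ turns no other edge into a loop. There are face systems $\FF_1$ of $(V(H),D)$ and $\FF_2$ of $H/D$ such that $|\FF_1|+|\FF_2|=|\FF|$, every face contained in $D$ belongs to $\FF_1$, and every face disjoint from $D$ belongs to $\FF_2$.
\end{lemma}
\begin{proof}
Consider the linear map $C\mapsto C\setminus D$ from the span of $\FF$ to the cycle space of $H/D$. Let $\FF_2$ be a basis of its image that consists of images of faces and includes all faces disjoint from $D$.

To describe the kernel, form an auxiliary graph on $\FF$ in which two faces are adjacent if they share an edge outside $D$. Call a component \emph{closed} if the sum of its faces is contained in $D$. As each edge lies in at most two faces, a set of faces has its sum contained in $D$ if and only if it is a union of closed components. The sums of the closed components thus form a basis $\FF_1$ of the kernel. Each edge lies in at most two of these sums, and a face contained in $D$ is a closed component by itself.
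\end{proof}

A \emph{configuration} $(U,M,H,\FF,\TT)$ consists of the following.
\begin{itemize}
\item A reduced family $M$ in a non-zero space $U$.
\item A graph $H$ with a map $p:V(H)\to U$ and a labelling of the edges by members of $M$. Every member is used, and $p(u)-p(v)=\pm e$ for each edge $uv$ with label $e$.
\item A face system $\FF$ of $H$. A face is \emph{flat} if all its edges have the same label.
\item A set $\TT$ of non-flat triangular faces whose label sets form an acyclic collection.
\end{itemize}
The labels along any cycle of $H$ have a signed sum equal to zero. By Observation~\ref{obs-basic}(a), a face with two edges is flat, and a non-flat triangle has three distinct labels.

Let $t^\star$ be the number of flat triangular faces. For a constant $a\in\{\frac52,\frac83\}$, let $b=4-\frac32a\ge0$, and define the \emph{potential} of the configuration as
$$\Phi=4\dim U+a\bigl(|E(H)|-|M|-|\FF|\bigr)-\tfrac a2t^\star-b|\TT|.$$

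\begin{theorem}\label{thm-main3}
For $a=\frac52$, every configuration satisfies $\Phi\ge4$. If Conjecture~\ref{conj-three} holds, then the same is true for $a=\frac83$.
\end{theorem}

Fix $a$. A \emph{minimal counterexample} is a configuration with $\Phi<4$ that minimizes $\dim U$ and, subject to this, the total size of the faces. Its family $M$ is non-empty, since otherwise $\Phi=4\dim U$.

\begin{observation}\label{obs-cycles}
Every face of a minimal counterexample is a cycle.
\end{observation}
\begin{proof}
Otherwise some face is a disjoint union of two non-empty members of the cycle space, and in particular is not a triangle. One of the two is not spanned by the other faces. Replacing the face by it does not increase $\Phi$.
\end{proof}

The next lemma is the main reduction.

\begin{lemma}\label{lemma-notri}
Every triangular face of a minimal counterexample is flat.
\end{lemma}
\begin{proof}
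Suppose that $T$ is a non-flat triangular face, chosen from $\TT$ if $\TT\ne\emptyset$. After changing signs, its labels satisfy $e_1+e_2+e_3=0$. Let $d=e_1-e_3$, and note that the three labels are equal modulo $\spn d$. Let $M'=M\setminus\{e_1,e_2\}$, let $B$ be a maximal subfamily of $M'$ that is full modulo $\spn d$, and let $K=\spn{B+d}$. The family $M_2=M'\setminus B$ is reduced modulo $K$.

If $e_3\in B$, then $e_1,e_2\in K$, and Observation~\ref{obs-circuit} gives $\Sigma(B+e_1+e_2)\supseteq\Sigma(B)+\spn d=K$. This is impossible, as $M$ is reduced. Hence $e_3\in M_2$. It follows that no member of $M\setminus B$ lies in $K$, and that $0\ne K\ne U$.

Let $D$ be the set of edges with labels in $B$. The map $p$ is constant modulo $K$ on each component of $H_1=(V(H),D)$. Therefore contracting $D$ turns no other edge into a loop, and Lemma~\ref{lemma-split} provides $\FF_1$ and $\FF_2$. Let $\TT_1$ consist of the members of $\TT$ contained in $D$, and let $\TT_2=\TT\setminus(\TT_1\cup\{T\})$.

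After translating $p$ on each component of $H_1$ so that its values lie in $K$, we obtain a configuration $(K,B,H_1,\FF_1,\TT_1)$.

We claim that $(U/K,M_2,H/D,\FF_2,\TT_2)$ is also a configuration, where $p$ is taken modulo $K$ and the labels $e_1$ and $e_2$ are replaced by $e_3$. Only the conditions on $\TT_2$ need checking. Let $T'\in\TT_2$. Then $T\in\TT$, so by acyclicity $T'$ has at most one label in common with $T$. The edges of the non-empty set $T'\setminus D$ thus have distinct labels in $M_2$, with a signed sum equal to zero modulo $K$. By Observation~\ref{obs-basic}(a), there are three of them. So $T'$ is disjoint from $D$, belongs to $\FF_2$, and is still non-flat. The new incidence graph is a subgraph of the one obtained from the old by contracting the star centered at $T$, and hence it is a forest.

Let $\Phi_1$ and $\Phi_2$ be the potentials of the two configurations. The dimensions, the numbers of edges and the numbers of faces add up to the original values. Furthermore, $|B|+|M_2|=|M|-2$ and $|\TT_1|+|\TT_2|\ge|\TT|-1$. Each flat triangular face is contained in $D$ or disjoint from it, so it is a flat face of one of the two configurations. In addition, $T$ is a flat face of the second one. Consequently,
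$$\Phi_1+\Phi_2\le\Phi+2a-\tfrac a2+b=\Phi+4.$$
By minimality $\Phi_1,\Phi_2\ge4$, and so $\Phi\ge4$, a contradiction.
\end{proof}

What remains is a count.

\begin{proof}[Proof of Theorem~\ref{thm-main3}]
Consider a minimal counterexample. By Lemma~\ref{lemma-notri}, we have $\TT=\emptyset$ and every non-flat face has length at least four. Let $f$ be the number of non-flat faces, and $f_4$ the number of those of length four.

We regard each edge as having two \emph{sides}. It gives one side to each face containing it, and its remaining sides are \emph{free}. There are at least two free sides. This is clear if $\FF=\emptyset$. Otherwise the sum of all faces is a non-empty member of the cycle space, and each of its edges has a free side.

For $e\in M$, let $s_e$ be the number of sides of edges labelled $e$ that are not given to flat faces. We claim that
\begin{itemize}
\item[$(*)$] $s_e\ge2$, and if $s_e=2$, then all edges labelled $e$ that lie in non-flat faces join the same two vertices.
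\end{itemize}
This is immediate if no flat face has label $e$. Otherwise, the sum of these flat faces is a non-empty member of the cycle space, and each of its edges contributes one to $s_e$. It has at least two edges, and if it has exactly two, they are parallel. This proves $(*)$.

Let $x=\sum_{e\in M}(s_e-2)\ge0$. Counting the sides not given to flat faces yields
\begin{equation}\label{eq-sides}
2|M|+x\ge5f-f_4+2.
\end{equation}
The flat faces receive at least $2(|\FF|-f)+t^\star$ sides. Thus $2|E(H)|\ge2|M|+x+2(|\FF|-f)+t^\star$, and
\begin{equation}\label{eq-phi}
\Phi\ge4\dim U-af+\tfrac a2x.
\end{equation}

Suppose first that $a=\frac83$ and Conjecture~\ref{conj-three} holds. Lemma~\ref{lemma-base} and (\ref{eq-sides}) give $3\dim U\ge|M|+2\ge2f+3-x/2$. By (\ref{eq-phi}), $\Phi\ge4+\frac23x$, a contradiction.

Now let $a=\frac52$. Let $\QQ$ be the collection of label sets of those faces of length four whose labels are distinct. These label sets are short circuits. Let $q_e$ be the number of them containing $e$, and let $O=\{e\in M:q_e<s_e\}$. Suppose that a component of the incidence graph contains a member of $\QQ$ and avoids $O$. Then its faces, together with the flat faces whose labels belong to it, cover every edge either twice or not at all. This contradicts the independence of $\FF$. Hence Lemma~\ref{lemma-select} applies.

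Each of the other non-flat faces of length four has a repeated label $e$; assign it to one such $e$. Let $j_e$ be the number of faces assigned to $e$, so that $q_e+2j_e\le s_e$. If $j_e>0$, then $e\in O$, and $s_e\ge3$ by $(*)$ and Observation~\ref{obs-cycles}. It follows that
$$j_e+(q_e-1)^+\le s_e-2\qquad\text{for every }e\in O.$$
Indeed, if $j_e=0$, this follows from $q_e<s_e$ and $s_e\ge2$. If $j_e>0$, the left side is at most $s_e-j_e-1$ when $q_e>0$, and at most $\lfloor s_e/2\rfloor$ when $q_e=0$. For $e\notin O$, we have $j_e=0$ and $(q_e-2)^+=s_e-2$.

Since $|\QQ|=f_4-\sum_e j_e$, Lemma~\ref{lemma-select} gives an acyclic collection $\CC$ of short circuits with $2|\CC|\ge f_4-x$. By Lemma~\ref{lemma-forest} and (\ref{eq-sides}),
$$4\dim U\ge|M|+|\CC|+3\ge\tfrac52f-x+4.$$
Now (\ref{eq-phi}) gives $\Phi\ge4+x/4$, a contradiction.
\end{proof}

Let us return to graphs. Let $G$ be a connected $\zz$-reduced graph with $n\ge2$ vertices, $m$ edges and Euler genus $g$. Take a 2-cell drawing of $G$ in a surface of Euler genus $g$; it has $\ell=2-g-n+m$ faces. To each face, associate the set of edges that its boundary walk traverses exactly once. As the dual graph is connected, any $\ell-1$ of these sets form a face system $\FF$.

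Let $M$ be the family of edges of $G$ and $U=\spn M$, so that $\dim U=n-1$. Label each edge by itself, and let $p(v)$ be the unit vector of $v$ minus that of a fixed vertex. No face is flat. Hence, for any set $\TT\subseteq\FF$ of triangles that is acyclic as a collection of edge sets, we obtain a configuration with
\begin{equation}\label{eq-graph}
\Phi=4(n-1)-a(\ell-1)-b|\TT|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-cond}]
Take $a=\frac83$ and $\TT=\emptyset$. Theorem~\ref{thm-main3} and (\ref{eq-graph}) give $2\ell\le3n-4$, that is, $2m\le5n+2g-8$.
\end{proof}

For Theorem~\ref{thm-main2}, we want $\TT$ to contain all triangles of $\FF$. To this end we extend the reduction of $K_4$ in~\cite[Lemma 3.9]{DM}; the subgraphs involved are among those studied by Fan et al.~\cite{Fan}. A \emph{2-tree} is a graph built from $K_2$ by repeatedly adding a vertex adjacent to both ends of an edge. A 2-tree with at least three vertices has at least two vertices of degree two, and deleting such a vertex leaves a 2-tree. A 2-tree with one edge doubled is $\zz$-connected, by Observation~\ref{obs-basic}(b), since repeatedly contracting pairs of parallel edges reduces it to one vertex.

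\begin{proof}[Proof of Theorem~\ref{thm-main2}]
Let $\pi(G)=5|V(G)|-2|E(G)|+\frac73g(G)$. We need to show that $\pi(G)\ge8$. Let $G$ be a counterexample with the fewest vertices. Then $G$ is simple, and it has at least three vertices because $\pi(K_2)=8$.

We first show that every 2-tree in $G$ is an induced subgraph. Otherwise, choose a smallest 2-tree $S\subseteq G$ with two vertices $x$ and $y$ such that $xy\in E(G)\setminus E(S)$. By minimality, $x$ and $y$ are precisely the vertices of degree two in $S$. The sets $X=\{x,y\}$ and $Y=V(S)\setminus X$ have size at least two, induce connected subgraphs of $G$, and are joined by exactly four edges of $S$.

The graph $S+xy$ has a nowhere-zero flow for every boundary $\beta$ with $\beta(x)+\beta(y)\ne0$. Indeed, by symmetry we can assume that $\beta(x)\ne0$, and send $\beta(x)$ along $xy$. The two other edges at $x$ then act as a second copy of an edge of the 2-tree $S-x$, so the flow can be completed.

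Obtain $G'$ from $G$ by contracting $X$ and $Y$ to vertices $x^\star$ and $y^\star$ and deleting three of those four edges. By Observation~\ref{obs-basic}(c) with $d=0$, we can partition $V(G')$ into parts that induce $\zz$-connected subgraphs and whose contraction gives a $\zz$-reduced graph $R$. As $G$ is $\zz$-reduced, each part avoiding $x^\star$ and $y^\star$ is a single vertex.

The vertices $x^\star$ and $y^\star$ lie in different parts. Otherwise, let $P\subseteq V(G)$ correspond to their common part. Given a boundary for $G[P]$, take a nowhere-zero flow for the contracted boundary in this part, and give the value $1$ to the edges outside $S+xy$ that lie within $Y$. The remaining boundary for $S+xy$ has a non-zero sum on $X$, equal up to sign to the value on the retained edge. Thus the flow extends, and $G[P]$ would be $\zz$-connected.

Let $P_1\supseteq X$ and $P_2\supseteq Y$ be the subsets of $V(G)$ corresponding to the two parts. The graphs $R$, $G[P_1]$ and $G[P_2]$ are connected and $\zz$-reduced, and each has at least two vertices and fewer than $G$. Together they have $|V(G)|+2$ vertices and $|E(G)|-3$ edges. By Lemma~\ref{lemma-genus}, their Euler genera sum to at most $g(G)$. Hence
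$$\pi(G)\ge\pi(R)+\pi(G[P_1])+\pi(G[P_2])-16\ge8,$$
a contradiction. So every 2-tree in $G$ is induced.

It follows that the triangles of $G$ form an acyclic collection of edge sets. Suppose instead that $T_1,\ldots,T_k$ appear in this order on a cycle of the incidence graph. Let $j\ge2$ be the least index such that all vertices of $T_j$ lie in $S=T_1\cup\dots\cup T_{j-1}$; it exists since $T_k$ has two edges in earlier triangles. Then $S$ is a 2-tree whose only triangles are $T_1,\ldots,T_{j-1}$. Some edge of $T_j$ is therefore missing from $S$, and $S$ is not induced.

Finally, we apply (\ref{eq-graph}) with $a=\frac52$, $b=\frac14$, and $\TT$ the set of all triangles in $\FF$. All faces of the drawing have length at least three, so at least $4\ell-2m$ of them are triangles, and $|\TT|\ge4\ell-2m-1$. Theorem~\ref{thm-main3} gives
$$4(n-1)-\tfrac52(\ell-1)-\tfrac14(4\ell-2m-1)\ge4,$$
that is, $14\ell-2m\le16n-21$. Substituting $\ell=2-g-n+m$, we obtain $12m\le30n+14g-49$. Thus $\pi(G)\ge49/6>8$, which is the final contradiction.
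\end{proof}

\section{Concluding remarks}

Unconditionally, we are left with $1\le\alpha\le7/6$. The reduction of triangles is not responsible for this gap, since Lemma~\ref{lemma-notri} holds for $a=\frac83$ without any hypothesis. The loss occurs at the faces of length four. Lemma~\ref{lemma-select} lets us use half of them, whereas $\alpha=1$ would require two thirds. By our argument, a positive answer to the following question would suffice.

\begin{problem}
Let $a=\frac83$. Does $\Phi\ge4$ hold for every configuration in which all triangular faces are flat?
\end{problem}

Jafari~\cite{Jafari} proved Conjecture~\ref{conj-three} for bases that are spanning trees of a graph, and showed that $\zz$-reduced graphs with $n\ge3$ vertices have at most $3n-6$ edges. For triangle-free graphs, averaging this with Euler's bound $2n+2g-4$ already gives the coefficient $1$. His theorem cannot replace Yu's in our proof, because collapsing a triangle destroys the graphic structure. For example, it turns $K_4$ into four pairwise non-parallel vectors in $\zz^2$.

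\end{document}
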